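\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\def\Re{{\rm Re\,}}

\begin{document}

\begin{center}
\textbf{\Large Almost sure convergence of Pad\'e approximants to random entire functions of order less than two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract.}
We study the Pad\'e approximants of random entire functions such as $\sum \eta_k z^k/(k!)^{1/\rho}$, where the $\eta_k$ are independent complex Gaussian variables. For order $\rho<2$ we prove that, with probability one, the whole diagonal sequence converges uniformly on compact subsets of the plane. The same holds for any prescribed ray sequence and for the continued fraction. Consequently, every entire function of order less than two has these properties after an arbitrarily small random perturbation. The proof gives the asymptotic density of the spurious poles, including the constant. The expected total number of poles in a disk, summed over the diagonal, is finite exactly when $\rho<2$. The main tool is the invariance of the Toeplitz determinant under $SL_2$, combined with Gaussian integration by parts.}

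\section{Introduction}

\subsection{Pad\'e approximants of random entire functions}

The Pad\'e approximant of type $(m,n)$ to an entire function $f(z)=\sum f_kz^k$ is the rational function $P_{m,n}/Q_{m,n}$ defined by $\deg P_{m,n}\le m$, $\deg Q_{m,n}\le n$, $Q_{m,n}(0)=1$ and
\begin{equation}\label{pade}
 f(z)Q_{m,n}(z)-P_{m,n}(z)=O(z^{m+n+1})\qquad\mbox{as } z\to0 .
\end{equation}
The approximants with $n=m$ and $n=m-1$ are the convergents of the continued fraction
\begin{equation}\label{cf}
 f_0+\cfrac{a_1z}{1+\cfrac{a_2z}{1+\cdots}}
\end{equation}
that corresponds to $f$. Since $f$ is entire, all poles of the approximants are spurious. Locally uniform convergence requires that every one of them moves off to infinity. We ask whether this happens for a typical $f$.

Let $\eta_0,\eta_1,\ldots$ be independent standard complex Gaussian variables, with density $\pi^{-1}e^{-|\eta|^2}$, and put
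\begin{equation}\label{model}
 f(z)=\sum_{k=0}^\infty \sigma_k\eta_kz^k,\qquad \sigma_k>0,\qquad \frac{\sigma_{k-1}}{\sigma_k}=R_k .
\end{equation}
We assume that $R_k=R(k)$ for a positive $C^2$ function $R$ such that
\begin{equation}\label{reg}
 \frac{xR'(x)}{R(x)}\to\frac1\rho\in(0,\infty),\qquad (\log R)''(x)=O(x^{-2})\qquad\mbox{as } x\to\infty .
\end{equation}
Then $R_k=k^{1/\rho+o(1)}$, and $f$ is almost surely entire of order $\rho$. The basic example is $\sigma_k=(k!)^{-1/\rho}$. Almost surely all Toeplitz determinants $\det(f_{m+i-j})$ are nonzero. Hence all approximants exist, $Q_{m,n}$ has degree $n$, and $P_{m,n}$ and $Q_{m,n}$ are coprime, see \cite{BGM}.

\subsection{Relation to Laguerre polynomials}

Condition (\ref{pade}) is a non-hermitian orthogonality,
\begin{equation}\label{orth}
 \oint Q_{m,n}(z)\,z^k\,\frac{f(z)}{z^{m+n+1}}\,dz=0,\qquad k=0,\ldots,n-1 .
\end{equation}
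If $\sigma_k=1/k!$ and every $\eta_k$ is replaced by $1$, then $f(z)=e^z$ and $Q_{m,n}(z)$ is a multiple of the Laguerre polynomial $L_n^{(-m-n-1)}(-z)$. Saff and Varga \cite{SV} found the limit curves of its rescaled zeros when $m/n$ has a limit. Kuijlaars and McLaughlin \cite{KM} derived strong asymptotics from (\ref{orth}) by Riemann--Hilbert analysis, after moving the contour to a curve with the S-property. In particular, all poles are at a distance of order $n$ from the origin, in agreement with Pad\'e's theorem that the approximants to $e^z$ converge.

That analysis depends on an explicit weight without zeros. In (\ref{model}) the zeros of the weight are spread over the plane and its phase is random, so there is no evident contour to choose. We treat the same range of indices as \cite{KM}, with $m$ and $n$ of comparable size, by a different method.

\subsection{Earlier work on convergence}

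By the theorem of Nuttall \cite{N1} and Pommerenke \cite{Pom}, the diagonal approximants to an entire function converge in capacity. Edrei \cite{Ed} proved convergence almost everywhere for order less than two. Neither result prevents poles from returning to every disk. Wallin \cite{Wal} constructed an entire function whose diagonal approximants diverge at every point other than $0$. Charpentier, Nestoridis and Wielonsky \cite{CNW} showed that, for most entire functions in the sense of Baire, the diagonal poles are dense in the plane. For functions in a disk, even the conjecture of Baker, Gammel and Wills that some subsequence converges is false \cite{Lub2,Bus}.

Locating the poles for general functions is an old problem, see \cite{N2}. The classical theorems on uniform convergence of the whole diagonal need special structure. This may be total positivity (Arms and Edrei \cite{AE}), explicit formulas (de Bruin \cite{dB}), or very rapid and smooth decay of the coefficients, which forces order zero (Levin and Lubinsky \cite{LL}, Lubinsky \cite{Lub1}).

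Work on random series has dealt with other situations. Marklof, Tourigny and Wo\l owski \cite{MTW} considered random Stieltjes fractions. Barone \cite{Bar1,Bar2} studied the mean density of poles for Gaussian white noise. Dostoglou and Valettas \cite{DV} proved that zeros cluster on the unit circle for series with radius of convergence one, when $m$ is much larger than $n\log n$. We know of no earlier result on uniform convergence of the diagonal for the functions (\ref{model}).

\subsection{Asymptotics from the symmetries of a determinant}

Our main result, Theorem \ref{main} below, says that the diagonal and ray sequences converge locally uniformly with probability one if
\begin{equation}\label{sum}
 \sum_k R_k^{-2}<\infty ,
\end{equation}
and in particular if $\rho<2$. It follows from Theorem \ref{density}, by which the expected number of poles in $|z|<r$ is asymptotic to
\begin{equation}\label{kappa}
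 \kappa_{m,n}\,\frac{r^2}{R_m^2},\qquad \kappa_{m,n}=\frac{\rho m}{2(\rho m+n)} .
\end{equation}
For the random exponential series $\sum\eta_kz^k/k!$ and $m=n$, this is $r^2/(4n^2)$. For comparison, the approximant of type $(m,1)$ has a single pole $R_{m+1}\eta_m/\eta_{m+1}$, which lies in $|z|<r$ with probability about $r^2/R_m^2$. Thus all $n$ poles together are no more harmful than this one. If (\ref{sum}) fails, the expected total number of poles in any disk about the origin is infinite. We do not prove that the diagonal then diverges almost surely.

The density of poles is the Laplacian of the expected logarithm of a Toeplitz determinant. This starting point is standard, see \cite{EK,Bar2}. We regard the density as the value of a Hermitian form $d$ on a weighted shift $Y$. Two vector fields annihilate the determinant, by the classical invariance of the catalecticant \cite{Olv}; related identities occur as Virasoro constraints \cite{AvM}. Gaussian integration by parts then evaluates $d$ on the adjoint of one of these fields. A combination of that adjoint and the other field agrees with $Y$ to second order, and this gives (\ref{kappa}). The remainder is controlled by the convexity of expected logarithms and by a lower bound for the smallest singular value.

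\section{Rescaling and the Toeplitz determinant}

\subsection{The rescaled coefficients}

Fix $\theta\in(0,1)$. From now on $m$ is large and $\theta\le n/m\le1/\theta$. The positive constants $c$, $C$ depend only on $\theta$ and $R$, and may change from line to line. We write $A\lesssim B$ for $A\le C(\log m)^CB$. A quantity is \emph{negligible} if it is $O(m^{-p})$ for every $p$, and an event is negligible if its probability is. We use the scales
\[ M=m^{1/2}\log m,\qquad \delta=M/m,\qquad D=m^{3/4}\log m . \]
Note that $m\delta^2=\log^2m$ and $D^2/m=M\log m$.

The rescaled function is
\begin{equation}\label{ghat}
 \hat g(z)=\frac{f(R_mz)}{\sigma_mR_m^mz^m}=\sum_{k}\hat c_kz^k .
\end{equation}
It is convenient to alter its extreme coefficients. Define
\[ \beta_k=\frac{R(m)}{R(\max\{m+k+1,m/2\})},\qquad s_0=1,\qquad s_{k+1}=\beta_ks_k . \]
By (\ref{reg}), $-\log\beta_k$ is comparable to $(k+1)/m$ for $|k|\le n$. In this range we have
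\begin{equation}\label{sk}
 C^{-1}\le\beta_k\le C,\quad |\beta_k-\beta_{k-1}|\le \frac Cm,\quad C^{-1}e^{-Ck^2/m}\le s_k\le Ce^{-ck^2/m}.
\end{equation}
Let $\xi=(\xi_k)_{|k|\le n}$ with $\xi_k=\eta_{m+k}$, where further independent variables are supplied if $m+k<0$. Put $c_k=s_k\xi_k$ for $|k|\le n$ and $c_k=0$ otherwise, and let $g(z)=\sum c_kz^k$.

Then $\hat c_k=c_k$ for $-\min(m/2,n)\le k\le n$. For all other $k$, both coefficients have standard deviation at most $Ce^{-c|k|}$. By Markov's inequality, outside a negligible event,
\begin{equation}\label{close}
 \sum_k|\hat c_k-c_k|\,e^{2\delta|k|}\le e^{-cm}.
\end{equation}

\subsection{The determinant and its symmetries}

For $\xi\in\C^{2n+1}$ we put
\[ T=T(\xi)=(s_{i-j}\xi_{i-j})_{i,j=0}^{n-1},\qquad \tau=\det T,\qquad u=\log|\tau|^2 . \]
The polynomial $\tau$ is homogeneous of degree $n$, and it is monic of degree $n$ in $\xi_0$. Let $S_k$ be the $n\times n$ matrix with ones where $i-j=k$ and zeros elsewhere.

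For a matrix $K$ acting on $\C^{2n+1}$, we write $\partial_K=\sum_k(K\xi)_k\partial_k$, where $\partial_k=\partial/\partial\xi_k$. We call $K$ the \emph{shift with weights $y_k$} if $(K\xi)_k=y_k\xi_{k+1}$ for $-n\le k<n$ and $(K\xi)_n=0$.

\begin{lemma}\label{inv}
Let $X$ and $Z$ be the shifts with weights $x_k=(n+k)/\beta_k$ and $(n-1-k)\beta_k$, respectively. Then $\partial_{X^*}\tau=\partial_Z\tau=0$.
\end{lemma}
\begin{proof}
We have $s_k(X^*\xi)_k=(n-1+k)c_{k-1}$ and $s_k(Z\xi)_k=(n-1-k)c_{k+1}$. Therefore
\begin{align*}
 T(X^*\xi)_{ij}&=i\,T_{i-1,j}+(n-1-j)\,T_{i,j+1},\\
 T(Z\xi)_{ij}&=(n-1-i)\,T_{i+1,j}+j\,T_{i,j-1}.
\end{align*}
Both matrices have the form $N_1T+TN_2$ with $N_1$ and $N_2$ of trace zero. The derivative of the determinant in such a direction vanishes.
\end{proof}

\begin{lemma}\label{L2}
If $\|W\|$ and $\|W^{-1}\|$ are bounded by a constant, then $\E\,u(W\xi)^2\le Cm^3$ and $\E\,u(W\xi)\ge-Cn$.
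\end{lemma}
\begin{proof}
For the positive part of $u$, use $|\tau|\le\|T\|^n$. For the negative part, condition on all coordinates of $W\xi$ except the one with index $0$. That coordinate is then Gaussian, with variance bounded below, and $\tau$ is a product of $n$ monic linear factors in it.
\end{proof}

\section{The smallest singular value}

\subsection{Growth on circles}

Let $\|h\|_t$ be the $L^2$ norm of $h$ with respect to normalized arc length on $|z|=e^t$. By Parseval's identity, $\log\|h\|_t$ is convex in $t$. We use the following conditions on a function $h$ that is analytic in $\C\setminus\{0\}$:
\begin{equation}\label{G}
 \begin{array}{ll}
 |h|\le m&\mbox{on } |z|=1,\\
 |h|\ge3m&\mbox{on } |z|=e^{\pm\delta},\\
 |h|\le e^{C\log^2m}\quad&\mbox{on } |z|=e^{\pm2\delta}.
 \end{array}
\end{equation}

\begin{lemma}\label{good}
Outside a negligible event, $\max_k|\xi_k|\le\log m$, and both $g$ and $\hat g$ satisfy {\rm(\ref{G})}.
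\end{lemma}
\begin{proof}
The first claim is clear. By (\ref{sk}), it implies $|g|\le C\sqrt m\,e^{Cmt^2}\log m$ on $|z|=e^t$, which gives the upper bounds.

On $|z|=e^{\pm\delta}$, the variable $g(z)$ is Gaussian with variance $v^2=\sum s_k^2e^{\pm2k\delta}$. Taking $|k|$ to be a small multiple of $M$ shows that $v\ge e^{c\log^2m}$. If $\max|\xi_k|\le\log m$, the angular derivative of $g$ is at most $m^2v$. Put $\varepsilon=4m/v$, and choose $Cm^2/\varepsilon$ equally spaced points on the circle. If $|g|\le4m$ somewhere on the circle, then $|g|\le2\varepsilon v$ at one of these points. This has probability at most $Cm^2\varepsilon$, which is negligible. The bounds carry over to $\hat g$ by (\ref{close}).
\end{proof}

\begin{lemma}\label{growth}
Let $h$ satisfy {\rm(\ref{G})}, and let $q$ be a polynomial of degree at most $n$ with $\|q\|_0=1$. Write
\[ hq=A+E+z^nB, \]
where the three terms contain the powers $z^j$ with $j\le0$, with $0<j<n$, and with $j\ge n$, respectively. If $\|E\|_0\le e^{-n\delta}$, then $\|B\|_0\le m$ and
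\begin{equation}\label{lower}
 \|q\|_t\ge e^{-CM(1+|t|)},\qquad \|B\|_t\ge e^{-CM(1+|t|)}\qquad\mbox{for } t\le0 .
\end{equation}
\end{lemma}
\begin{proof}
The three terms are orthogonal on every circle, so $\|A\|_0$ and $\|B\|_0$ are at most $m$.

On the circle $t=-\delta$, we have $\|q\|_{-\delta}\ge e^{-n\delta}$. Hence $E$ and $z^nB$ both have norm at most $m\|q\|_{-\delta}$, while $\|hq\|_{-\delta}\ge3m\|q\|_{-\delta}$. It follows that $\|A\|_{-\delta}\ge\|q\|_{-\delta}$, and so
\[ e^{C\log^2m}\|q\|_{-2\delta}\ge\|hq\|_{-2\delta}\ge\|A\|_{-2\delta}\ge\|A\|_{-\delta}\ge\|q\|_{-\delta}. \]
By convexity, the slope of $\log\|q\|_t$ for $t\le-2\delta$ is at most $C\delta^{-1}\log^2m=CM$. Since $\|q\|_{-2\delta}\ge e^{-2n\delta}$, the first bound follows.

On the circle $t=\delta$, we have $\|q\|_\delta\ge1$, $\|A\|_\delta\le m$ and $\|E\|_\delta\le1$. The same argument gives $e^{n\delta}\|B\|_\delta\ge\|q\|_\delta\ge1$. Then
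\[ e^{2n\delta}\|B\|_{2\delta}\le\|hq\|_{2\delta}\le e^{C\log^2m}e^{n\delta}\|q\|_\delta\le e^{C\log^2m}e^{2n\delta}\|B\|_\delta . \]
So the slope of $\log\|B\|_t$ for $t\le\delta$ is at most $CM$, and the second bound follows.
\end{proof}

\subsection{A bound for the inverse}

\begin{proposition}\label{wegner}
Outside a negligible event, $\|T^{-1}\|\le e^{CM}$.
\end{proposition}
\begin{proof}
Let $a=a(\xi)$ be the smallest singular value of $T$, which is positive almost surely. We show that $\log a$ has a very large gradient wherever $a$ is very small.

Let $J$ be the matrix that reverses the order of the coordinates. Then $JT$ is complex symmetric. By Takagi's factorization \cite[Section 4.4]{HJ}, there is a unit vector $q$ with $JTq=a\bar q$. We identify $q$ with a polynomial of degree less than $n$. The entries of $Tq$ are the coefficients of $1,\ldots,z^{n-1}$ in $gq$. Suppose that $\xi$ has the properties stated for $\xi$ and $g$ in Lemma \ref{good}, and that $a\le e^{-n\delta}$. Then Lemma \ref{growth} applies with $h=g$ and $\|E\|_0\le a$.

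The polynomials $q$ and $B$ are bounded by $m^2$ on the unit disk. By (\ref{lower}), each has modulus at least $e^{-CM}$ somewhere on $|z|=e^{-2}$. Apply the Poisson inequality to the nonnegative superharmonic functions $\log(m^2/|q|)$ and $\log(m^2/|B|)$. It shows that the means of $\log|q|$ and $\log|B|$ over $|z|=e^{-1}$ are at least $-CM$. Hence $\|qB\|_{-1}\ge e^{-CM}$. The coefficients $b_l$ of $qB$ are bounded by $m$. So there are a constant $C_1\ge1/\theta$ and an index $l$ with
\[ l\le C_1M,\qquad |b_l|\ge e^{-C_1M}. \]

Let $p_k$ be the coefficient of $z^{n-1-k}$ in $q^2$, for $|k|<n$. Compare the coefficients of $z^{n+l}$ in $gq^2=qA+qE+z^nqB$. The term $qA$ contributes nothing, and $qE$ contributes at most $a$. If $a\le e^{-2C_1M}$, we obtain
\[ \Big|\sum_kc_{k+l+1}\,p_k\Big|\ge\tfrac12e^{-C_1M}. \]
By (\ref{sk}), $|c_{k+l+1}|\le C^{l+1}s_k\log m$. Therefore
\begin{equation}\label{pk}
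 \max_ks_k|p_k|\ge e^{-C_2M}.
\end{equation}

Adding $t\in\C$ to $\xi_k$ adds $ts_kS_k$ to $T$, and $q^{\top}JS_kq=p_k$. Testing the new matrix on $q$ shows that its smallest singular value is at most $a+\Re(ts_kp_k)+O(|t|^2)$. The function $a$ is Lipschitz, and hence differentiable almost everywhere. At a point of differentiability, its gradient $\nabla_k$ in the plane of $\xi_k$ therefore has length $s_k|p_k|$. By (\ref{pk}), the inequality $a\le e^{-(2C_1+C_2+1)M}$ then implies
\begin{equation}\label{grad}
 \sum_k|\nabla_k\log a|\ge e^M .
\end{equation}

On the other hand, $\log a=\log|\det T|-\log\|\adj T\|$. As a function of $\xi_k$, each of these two terms is subharmonic and at most $n\log^+|\xi_k|+O(1)$. Its gradient is thus the Cauchy transform of a positive measure of mass at most $n$, and has expected length at most $Cn$. So the left side of (\ref{grad}) has expectation at most $Cn^2$, and (\ref{grad}) is a negligible event.
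\end{proof}

\section{A Hermitian form}

\subsection{Definition}

Let $\varphi$ be the standard Gaussian density on $\C^{2n+1}$. For invertible $W$, let $\varphi_W$ be the density of $W\xi$. Since $u$ is plurisubharmonic, the derivatives $u_{j\bar k}=\partial_j\bar\partial_ku$ form a nonnegative definite matrix of measures.

\begin{definition}
For a matrix $K$ we put
\[ \mu_K=\sum_{j,k}(K\xi)_j\overline{(K\xi)_k}\,u_{j\bar k}=\bar\partial_K\partial_Ku,\qquad d(K)=\int\varphi\,d\mu_K , \]
where $\bar\partial_K$ is the complex conjugate of $\partial_K$. We also put $w_k=\int\varphi\,u_{k\bar k}$.
\end{definition}

The measure $\mu_K$ is positive and $\sqrt d$ is a seminorm. By Lemma \ref{inv},
\begin{equation}\label{zero}
 d(X^*)=d(Z)=0 .
\end{equation}
If $W(t)$ is invertible and holomorphic in $t$, then
\begin{equation}\label{lap}
 \frac{\partial^2}{\partial t\,\partial\bar t}\,\E\,u(W(t)\xi)=\int\varphi_{W(t)}\,d\mu_{W'(t)W(t)^{-1}} .
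\end{equation}
For a test function in place of $u$, this is the chain rule. It extends to the tempered distribution $u$, since both sides pair $u$ with a Schwartz function.

Integrating by parts twice and using Lemma \ref{L2}, we find
\begin{equation}\label{poly}
 \int\varphi_W\,u_{k\bar k}\le m^C,\qquad \int\varphi_W\,d\mu_K\le m^C\qquad\mbox{if } \|W^{\pm1}\|\le2,\ \|K\|\le m^2 .
\end{equation}
We also need the monotonicity property
\begin{equation}\label{mono}
 \E\,u(W_1\xi)\le\E\,u(W_2\xi)+n\log b\qquad\mbox{if } W_1W_1^*\le b\,W_2W_2^* .
\end{equation}
Indeed, $\sqrt b\,W_2\xi$ is distributed as the sum of $W_1\xi$ and an independent circular Gaussian vector. The sub-mean value inequality and the homogeneity of $\tau$ give (\ref{mono}).

\subsection{Change of covariance}

We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{RN}
Let $\|W-I\|_\HS\le(\log m)^{-4}$. Then a set that is negligible for $\xi$ is negligible for $W\xi$. Moreover, for $\|K\|\le m^2$,
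\[ \int\varphi_W\,d\mu_K=\big(1+O(1/\log m)\big)\,d(K)+\mbox{\rm negligible}. \]
\end{lemma}
\begin{proof}
Write $(WW^*)^{-1}=I+H$, so that $\|H\|_\HS\le3(\log m)^{-4}$. For real $b$ with $|b|\le2\log^3m$, we have
\[ (\varphi_W/\varphi)^b\,\varphi=\frac{\det(I+H)^b}{\det(I+bH)}\;\varphi_{(I+bH)^{-1/2}} . \]
The terms in $\Tr H$ cancel in the logarithm of the quotient of determinants, so this quotient is bounded. Let $\mu$ be $\mu_K$ or Lebesgue measure. By (\ref{poly}), $\int(\varphi_W/\varphi)^b\varphi\,d\mu\le m^C$. Apply Markov's inequality with $b=\pm\log^3m$ and $b=1\pm\log^3m$. It shows that the set where $|\log(\varphi_W/\varphi)|>1/\log m$ has measure at most $m^Ce^{-\log^2m}$, for both $\varphi\,d\mu$ and $\varphi_W\,d\mu$. Both claims follow.
\end{proof}

\subsection{Properties of $d$}

\begin{proposition}\label{props}
\begin{enumerate}
\item[\rm(a)] We have $w_k\ge0$ and $\sum w_k=n$, and $w_k$ is negligible for $|k|>D$.
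\item[\rm(b)] Suppose that $\|K\|\le C$, that the nonzero rows of $K$ have indices in $I_1$, and that its nonzero columns have indices in $I_2$. Then
\[ d(K)\lesssim|I_2|\sum_{k\in I_1}w_k+\mbox{\rm negligible}. \]
\item[\rm(c)] If $K$ is the shift with real weights $y_k$, then
\[ d(K)-d(K^*)=\sum_{|k|<n}w_k\,(y_k^2-y_{k-1}^2). \]
\item[\rm(d)] Let $H$ be Hermitian with $\|H\|\le m$, and put $\Phi(t)=\E\,u(e^{tH}\xi)$. Then
\[ d(H)\lesssim(1+\|H\|_\HS)\big(\Phi(1)+\Phi(-1)-2\Phi(0)\big)+\mbox{\rm negligible}. \]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Integration by parts gives $w_k=\E[\xi_k\partial_k\tau/\tau]$, and Euler's identity gives $\sum w_k=n$. We have $|\partial_k\tau/\tau|\le ns_k\|T^{-1}\|$, and $s_k\le Ce^{-cM\log m}$ for $|k|>D$. By Proposition \ref{wegner}, the quantity $\xi_k\partial_k\tau/\tau$ is then negligible outside a negligible event. On that event we use H\"older's inequality. As a function of $\xi_k$, the quotient $\partial_k\tau/\tau$ is a sum of at most $n$ terms $1/(\xi_k-\zeta)$, so $\E|\xi_k\partial_k\tau/\tau|^{3/2}\le Cn^{3/2}$.

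(b) A nonnegative definite matrix is bounded by its trace. Hence
\[ \mu_K\le C\sum_{j\in I_2}|\xi_j|^2\sum_{k\in I_1}u_{k\bar k}. \]
The region $|\xi_j|>\log m$ makes a negligible contribution to $\int|\xi_j|^2\varphi\,u_{k\bar k}$. This follows from (\ref{poly}), because $e^{|\xi_j|^2/2}\varphi=2\varphi_W$ for a diagonal $W$ of norm $\sqrt2$.

(c) For a tempered distribution $v$, let $\E\,v$ denote its pairing with $\varphi$. Two integrations by parts give
\[ \E\,\bar\partial_Kv=\sum_{j,k}\overline{K_{jk}}\;\E\,\bar\partial_j\partial_kv=\E\,\partial_{K^*}v . \]
Hence $d(K)=\E\,\partial_{K^*}\partial_Ku$ and $d(K^*)=\E\,\partial_K\partial_{K^*}u$. The difference is $\E\,\partial_Lu$ with $L=KK^*-K^*K$. The matrix $L$ is diagonal with entries $y_k^2-y_{k-1}^2$, and $w_{\pm n}=0$ because $\tau$ does not involve $\xi_{\pm n}$.

(d) The law of $\xi$ is invariant under unitary maps, so $\Phi$ depends only on $\Re t$. By (\ref{lap}), $\Phi''(t)=4\int\varphi_{e^{tH}}\,d\mu_H\ge0$ for real $t$. Put $t_0=\frac12(\log m)^{-4}(1+\|H\|_\HS)^{-1}$. For $|t|\le t_0$, Lemma \ref{RN} gives $\Phi''(t)\ge d(H)-\mbox{negligible}$. Now use
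\[ \Phi(1)+\Phi(-1)-2\Phi(0)=\int_{-1}^1(1-|t|)\,\Phi''(t)\,dt . \qedhere \]
\end{proof}

\section{Evaluation of the form on the shift}

Let $\chi(x)=\min\{1,\max\{2-|x|,0\}\}$, and let $Y$ be the shift with weights $\chi(k/D)\beta_k$. Then $\|Y\|\le2$, $\|Y\|_\HS\le C\sqrt D$, and
\begin{equation}\label{Y}
 s_k(Y\xi)_k=\chi(k/D)\,c_{k+1}.
\end{equation}

\subsection{The main term}

\begin{proposition}\label{first}
We have $d(Y)=\kappa_{m,n}+o(1)$.
\end{proposition}
\begin{proof}
Put $\gamma=mR'(m)/R(m)$ and $\lambda=1+2\gamma n/m$. Then $1/(1+\lambda)=\kappa_{m,n}+o(1)$. By (\ref{reg}) and Taylor's formula,
\begin{align*}
 \beta_k^{-2}&=1+\frac{2\gamma k}m+O\Big(\frac1m+\frac{k^2}{m^2}\Big)&&\mbox{for } |k|\le n,\\
 \beta_k^{-2}-\beta_{k-1}^{-2}&=\frac{2\gamma}m+O\Big(\frac D{m^2}\Big)&&\mbox{for } |k|\le D .
\end{align*}
So the weights of $X$ satisfy $x_k^2-x_{k-1}^2=n(1+\lambda)+O(D)$ for $|k|\le D$. From (\ref{zero}) and parts (a) and (c) of Proposition \ref{props}, we get
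\begin{equation}\label{dX}
 d(X+\lambda Z)=d(X)=n^2(1+\lambda)(1+o(1)).
\end{equation}

The weights of $X+\lambda Z$ are
\[ \beta_k\big[(n+k)\beta_k^{-2}+\lambda(n-1-k)\big]=\beta_k\big[n(1+\lambda)+O(1+k^2/m)\big], \]
since the terms linear in $k$ cancel. Therefore
\begin{equation}\label{decomp}
 \frac{X+\lambda Z}{n(1+\lambda)}=Y+K_1+K_2 .
\end{equation}
Here $K_1$ is a shift whose weights vanish for $|k|>D$ and are $O((1+k^2/m)/m)$ otherwise. The shift $K_2$ has bounded weights that vanish for $|k|\le D$. By parts (a) and (b) of Proposition \ref{props}, $d(K_2)$ is negligible. In view of (\ref{dX}), it remains to show that $d(K_1)\to0$.

Split $K_1$ according to the parity of $k$, and write each part as $H'+iH''$ with $H'$ and $H''$ Hermitian. Each of the four Hermitian matrices is a direct sum of $2\times2$ blocks, acting on pairs $(\xi_k,\xi_{k+1})$, and a zero block. Let $H$ be one of them multiplied by $\varepsilon m$, where $\varepsilon>0$ is a small constant. Its block at $k$ has norm at most $C\varepsilon(1+k^2/m)$. By (\ref{sk}), if $\varepsilon$ is small enough, then
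\[ s_j\,|(e^{\pm H}\xi)_j|\le C\max_k|\xi_k|\qquad\mbox{for all } j . \]
Hence $\Phi(\pm1)\le Cn\log m$, while $\Phi(0)\ge-Cn$ by Lemma \ref{L2}. Also $\|H\|_\HS\le CD^{5/2}/m\lesssim m^{7/8}$. Proposition \ref{props}(d) gives $d(H)\lesssim m^{15/8}$. Dividing by $(\varepsilon m)^2$, we find $d(K_1)\lesssim m^{-1/8}$.
\end{proof}

\subsection{The square of the shift}

Proposition \ref{props}(b) gives only $d(Y^2)\lesssim m^{7/4}$, which is not enough to reach order two.

\begin{proposition}\label{second}
We have $d(Y^2)\lesssim m^{7/8}$.
\end{proposition}
\begin{proof}
Let $K=\omega Y^2$ with $\omega\in\{\pm1,\pm i\}$, and let $H=(K+K^*)/2$. The matrix $Y^2$ is a linear combination, with bounded coefficients, of two such matrices $H$. This family is closed under $H\mapsto-H$, and $\|H\|_\HS\le C\sqrt D\lesssim m^{3/8}$. By Proposition \ref{props}(d), it suffices to prove that
\begin{equation}\label{osc}
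 \E\,u(e^H\xi)-\E\,u(\xi)\lesssim M .
\end{equation}

Consecutive weights of $Y$ differ by $O(1/D)$. Hence $\|KK^*-K^*K\|\le C/D$, and so $e^{2H}=e^Ke^{K^*}+O(1/D)$ in norm. Let $e_\ell$ be the Taylor polynomial of the exponential of degree $\ell=\lceil\log m\rceil$, and put $W=e_\ell(K)$. Then $W-e^K$ is negligible, $\|W^{\pm1}\|\le C$, and $e^{2H}\le(1+C/D)WW^*$. By (\ref{mono}),
\begin{equation}\label{HW}
 \E\,u(e^H\xi)\le\E\,u(W\xi)+Cn/D .
\end{equation}

Suppose that $\max|\xi_k|\le\log m$ and $\|T^{-1}\|\le e^{CM}$, and let $l\le2\ell$. By (\ref{Y}), $s_k(Y^l\xi)_k=c_{k+l}$ for $|k|\le D-2\ell$. For the other $k$, both sides are at most $e^{-cM\log m}$ in modulus. The matrix $(c_{i-j+l})_{i,j}$ agrees with $S_{-1}^lT$ outside its last $l$ rows. It follows that
\[ T(W\xi)=UT+V_1+V_2,\qquad U=e_\ell(\omega S_{-1}^2), \]
where $V_1$ has rank at most $2\ell$, $\|V_1\|\le m^C$, and $\|V_2\|\le e^{-cM\log m}$. Moreover, $\det U=1$ and $\|U^{-1}\|\le C$. Thus
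\[ \frac{\tau(W\xi)}{\tau(\xi)}=\det\big(I+(UT)^{-1}V_1+(UT)^{-1}V_2\big). \]
All singular values of the last matrix are at most $e^{CM}$, and all but $2\ell$ of them are at most $1+e^{-M}$. So $u(W\xi)-u(\xi)\le CM\ell$.

The event that we excluded is negligible by Proposition \ref{wegner}. Its contribution to the expectation is negligible by Lemma \ref{L2} and the Cauchy--Schwarz inequality. Together with (\ref{HW}), this proves (\ref{osc}).
\end{proof}

\subsection{The Laplacian near the origin}

\begin{proposition}\label{laplace}
Let $\Psi(z)=\E\,u((I-zY)\xi)$. Then, uniformly for $|z|\le2m^{-4/9}$,
\[ \frac{\partial^2\Psi}{\partial z\,\partial\bar z}=\kappa_{m,n}+o(1). \]
\end{proposition}
\begin{proof}
We have $\|zY\|_\HS\lesssim m^{-4/9+3/8}$, so Lemma \ref{RN} applies to $W=I-zY$. By (\ref{lap}), the left side equals
\[ (1+o(1))\;d\big(Y+zY^2+z^2Y^3(I-zY)^{-1}\big)+\mbox{negligible}. \]
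Proposition \ref{second} gives $d(zY^2)\lesssim m^{-8/9+7/8}$, which tends to $0$. The matrix $Y^3(I-zY)^{-1}$ has bounded norm and $O(D)$ nonzero columns. By Proposition \ref{props}(b),
\[ d\big(z^2Y^3(I-zY)^{-1}\big)\lesssim|z|^4Dn\lesssim m^{-16/9+7/4}, \]
which also tends to $0$. Since $\sqrt d$ is a seminorm, the result follows from Proposition \ref{first}.
\end{proof}

\section{Asymptotics for the Pad\'e approximants}

\subsection{Asymptotics for the poles}

Let $N_{m,n}(r)$ be the number of poles of $P_{m,n}/Q_{m,n}$ in $|z|<r$.

\begin{theorem}\label{density}
Let $f$ be given by {\rm(\ref{model})} and {\rm(\ref{reg})}, with any order $\rho\in(0,\infty)$. Let $m\to\infty$ with $\theta\le n/m\le1/\theta$.
\begin{enumerate}
\item[\rm(a)] {\bf(poles near the origin)} Uniformly for $1/m\le r\le R_mm^{-4/9}$,
\[ \E\,N_{m,n}(r)=\frac{\rho m}{2(\rho m+n)}\,\frac{r^2}{R_m^2}\,(1+o(1)). \]
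\item[\rm(b)] {\bf(global distribution)} Almost surely, the normalized zero counting measure of $Q_{m,n}(R_mz)$ converges weakly to the uniform measure on the unit circle.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The determinant formula for the Pad\'e denominator \cite[Chapter 1]{BGM} reads
\[ Q_{m,n}(R_mz)=\frac{F(z)}{F(0)},\qquad F(z)=\det\big(\hat c_{i-j}-z\hat c_{i-j+1}\big)_{i,j=0}^{n-1}. \]
Fix $z$ with $|z|\le2m^{-4/9}$. By (\ref{sk}), (\ref{close}) and (\ref{Y}), outside a negligible event the matrix in this formula differs from $T((I-zY)\xi)$ by at most $e^{-cM\log m}$ in norm. By Proposition \ref{wegner} and Lemma \ref{RN}, the inverse of $T((I-zY)\xi)$ has norm at most $e^{CM}$, again outside a negligible event. So, apart from these events, $\log|F(z)|^2-u((I-zY)\xi)$ is negligible.

Both terms in this difference have second moment at most $Cm^3$. For the second term this is Lemma \ref{L2}. The same proof covers the first, since $F(z)$ is monic of degree $n$ in $\xi_0$. Therefore $\E\log|F(z)|^2-\Psi(z)$ is negligible, uniformly in $z$.

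Jensen's formula and Proposition \ref{laplace} now give, for $t\le2m^{-4/9}$,
\[ 2\int_0^t\E\,N_{m,n}(R_mx)\,\frac{dx}x=(\kappa_{m,n}+o(1))\,t^2+\mbox{negligible}. \]
If $t$ is bounded below by a fixed power of $1/m$, the last term is $o(t^2)$. The function $\E\,N_{m,n}$ is increasing. Compare the formula at $t=r/R_m$ and at $(1\pm\varepsilon)t$, and let $\varepsilon\to0$. This proves (a).

(b) By the Borel--Cantelli lemma and Lemma \ref{good}, almost surely $\hat g$ satisfies (\ref{G}) for all large $m$ and all $n$ in our range. Let $q(z)$ be the multiple of $Q_{m,n}(R_mz)$ with $\|q\|_0=1$. By (\ref{pade}), the coefficients of $z,\ldots,z^n$ in $\hat gq$ vanish. So Lemma \ref{growth} applies with $E=0$, both to $\hat g$ and $q$, and to $\hat g(1/z)$ and $z^nq(1/z)$. It gives
\[ \|q\|_{-1}\ge e^{-CM},\qquad \|q\|_1\ge e^{n-CM}. \]
Also $\frac1n\log|q(z)|\le\log^+|z|+o(1)$ uniformly in $\C$.

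We use the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Section 3.2]{Hor}. Every subsequence of $\frac1n\log|q|$ has a further subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function $v\le\log^+|z|$. Equality holds at some point of each of the circles $|z|=e^{\pm1}$. The maximum principle, applied inside and outside the unit circle, gives $v=\log^+|z|$. Taking Laplacians proves (b).
\end{proof}

\subsection{Uniform convergence}

\begin{theorem}\label{main}
Let $f$ be given by {\rm(\ref{model})} and {\rm(\ref{reg})}. Let $n=n_m$ be any prescribed sequence with $\theta\le n_m/m\le1/\theta$ for large $m$.
\begin{enumerate}
\item[\rm(a)] {\bf(convergence)} Suppose that $\sum R_k^{-2}<\infty$, which holds if $\rho<2$. Then almost surely $P_{m,n}/Q_{m,n}\to f$ uniformly on compact subsets of $\C$. More precisely, for every $r>0$,
\begin{equation}\label{rate}
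 \max_{|z|\le r}\Big|f(z)-\frac{P_{m,n}(z)}{Q_{m,n}(z)}\Big|=\frac{\sigma_m\,r^{m+n}}{R_m^n}\,\exp\big(O(\sqrt m\,\log^2m)\big).
\end{equation}
In particular, the whole diagonal and the continued fraction {\rm(\ref{cf})} converge.
\item[\rm(b)] {\bf(a sector of the table)} Suppose that $\sum kR_k^{-2}<\infty$, which holds if $\rho<1$. Then almost surely {\rm(\ref{rate})} holds for all $n$ with $\theta\le n/m\le1/\theta$ simultaneously.
\item[\rm(c)] {\bf(the threshold)} For every $r>0$, the expected total number of poles $\sum_m\E\,N_{m,n_m}(r)$ is finite if and only if $\sum R_k^{-2}<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (c). If $\rho<9/4$, then $r\le R_mm^{-4/9}$ for large $m$, and (c) follows from Theorem \ref{density}(a). If $\rho\ge9/4$, then $\sum R_k^{-2}=\infty$. In this case we apply the same theorem with radius $\min\{r,R_mm^{-4/9}\}$. It gives $\E\,N_{m,n}(r)\ge m^{-9/10}$ for large $m$, so both series diverge.

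(a) By (c), almost surely, for every $r$ the polynomial $Q_{m,n}$ has no zeros in $|z|\le2r$ once $m$ is large. Take $q$ as in the proof of Theorem \ref{density}(b), and take $B$ from Lemma \ref{growth} with $h=\hat g$. By (\ref{pade}) and (\ref{ghat}),
\begin{equation}\label{err}
 f(R_mz)-\frac{P_{m,n}(R_mz)}{Q_{m,n}(R_mz)}=\sigma_mR_m^m\,z^{m+n}\,\frac{B(z)}{q(z)} .
\end{equation}
On $|z|\le1/2$ we have $|q|\le2$ and $|B|\le2m$. Put $t=r/R_m$, so that $|\log t|=O(\log m)$. By (\ref{lower}), the maxima of $|q|$ and $|B|$ on $|z|=t$ are at least $\exp(-O(M\log m))$.

The function $\log(2/|q|)$ is positive and harmonic in $|z|<2t$. By Harnack's inequality, $|q|\ge\exp(-O(M\log m))$ on the whole circle $|z|=t$. Now (\ref{err}) and the maximum principle give (\ref{rate}). The right side of (\ref{rate}) tends to $0$ because $\sigma_m^{1/m}\to0$ and $R_m\to\infty$. For the last assertion of (a), take $n_m=m$ and $n_m=m-1$.

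(b) There are $O(m)$ values of $n$ for each $m$. By Theorem \ref{density}(a), the sum of $\E\,N_{m,n}(r)$ over the sector is finite. The rest of the proof is the same as for (a).
\end{proof}

\subsection{Perturbations of a given function}

\begin{corollary}
Let $h$ be any entire function of order $\rho_0<2$, let $\rho_0<\rho<2$, and let $\varepsilon>0$. Then almost surely the diagonal Pad\'e approximants and the continued fraction of
\[ h(z)+\varepsilon\sum_{k=0}^\infty\frac{\eta_k\,z^k}{(k!)^{1/\rho}} \]
converge to this function uniformly on compact subsets of $\C$.
\end{corollary}
\begin{proof}
Let $f$ be the series (\ref{model}) with $\sigma_k=(k!)^{-1/\rho}$. Since $\rho_0<\rho$, the Taylor coefficients of $h$ satisfy $\sum|h_k/\sigma_k|^2<\infty$. By the Cameron--Martin theorem, the laws of $h/\varepsilon+f$ and $f$ have the same null sets. So the corollary follows from Theorem \ref{main}(a).
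\end{proof}

\begin{remark}
For $\sigma_k=(k!)^{-1/\rho}$ with $\rho\ge2$, Theorem \ref{main}(c) says that the expected total number of diagonal poles in a disk about the origin is infinite. We expect that the diagonal then diverges almost surely. A proof would need a bound on the correlation between the poles of nearby approximants, which we have not obtained.
\end{remark}

\end{document}
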